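\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\mrk}{mrk}
\DeclareMathOperator{\var}{var}

\title{The maximal monic rank of binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bik, Draisma, Oneto and Ventura proposed a monic strengthening of Shapiro's conjecture on writing binary forms of degree $de$ as sums of $d$-th powers. They proved it for $d\leq2$, for $e=1$ and for four further pairs $(d,e)$. We show that the maximal monic rank is always $d$ or $d+1$. For $d=3$ we prove the monic statement in every degree: each monic polynomial of degree $3e$ is the average of three cubes of monic polynomials of degree $e$. For arbitrary $d$ and $e\geq d-2$, we show that every non-zero form has monic rank at most $d$ after a general change of coordinates.
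\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\KK$ of characteristic zero, and write $\KK[x,y]_{(n)}$ for the space of binary forms of degree $n$. Fix positive integers $d$ and $e$.

\subsection*{Sums of powers of monic forms}
The monic rank was introduced in \cite{BDOV} for any affine cone with a linear function. For the cone of $d$-th powers in $\KK[x,y]_{(de)}$ and evaluation at a point, it reads as follows.

\begin{definition}
Let $q\in\KK[x,y]_{(de)}$, and let $a\in\PP^1$ satisfy $q(a)\neq0$. The {\em monic rank} $\mrk_a(q)$ is the least $k$ such that
$$
q=f_1^d+\dots+f_k^d,\qquad f_i\in\KK[x,y]_{(e)},\qquad f_1(a)=\dots=f_k(a).
$$
Its maximum over $q$ does not depend on $a$. We denote this {\em maximal monic rank} by $M(d,e)$.
\end{definition}

For $a=(1:0)$ and $q$ monic in $x$, this asks to write $kq$ as a sum of $k$ $d$-th powers of monic forms. Such sums depend on $ke$ parameters, so a general $q$ needs $k\geq d$.

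\begin{example}\label{ex:exp}
Define $c_1,\dots,c_d$ by $\prod_i(1+c_it)=\sum_{j=0}^dt^j/j!$. Taking logarithms gives $\sum_ic_i=1$ and $\sum_ic_i^j=0$ for $2\leq j\leq d$. Hence
$$
\sum_{i=1}^d\bigl(c_iA+(1-c_i)B\bigr)^d=dAB^{d-1}.
$$
So $AB^{d-1}$ has monic rank at most $d$ for all monic $A,B$ of degree $e$. \hfill$\clubsuit$
\end{example}

\subsection*{Main results}
Shapiro's conjecture \cite[Conjecture 1.4]{LORS} predicts that every binary form of degree $de$ is a sum of $d$ $d$-th powers. The stronger statement $M(d,e)=d$ is proved in \cite[Theorem 1.6]{BDOV} for $e=1$, for $d\leq2$ and, by computer, for
$$
(d,e)\in\{(3,2),(3,3),(3,4),(4,2)\}.
$$
In general, that paper bounds $M(d,e)$ by twice the generic monic rank, a bound which is at least $2d$.

Brosch and Shapiro \cite[Theorem 1]{BS} recently proved the non-monic statement for all $d$ and $e$. They take the vector of leading coefficients of the $f_i$ to be a general point of the hypersurface $z_1^d+\dots+z_d^d=1$, and use that no polynomial curve of degree at most $e$ on the hypersurface passes through it. The monic problem concerns one specific point, and their argument does not apply to it.

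Our first result determines the maximal monic rank up to one.

\begin{theorem}\label{thm:plusone}
For all $d$ and $e$ we have $d\leq M(d,e)\leq d+1$.
\end{theorem}

Our main result gives the exact value for cubes.

\begin{theorem}\label{thm:cubes}
For all $e$ we have $M(3,e)=3$. More precisely, every monic $F\in\KK[x]$ of degree $3e$ equals $(f_1^3+f_2^3+f_3^3)/3$ for some monic $f_1,f_2,f_3$ of degree $e$.
\end{theorem}

For higher powers we reach the optimal bound $d$ once the point $a$ is allowed to move.

\begin{theorem}\label{thm:general}
Let $q\in\KK[x,y]_{(de)}$ be non-zero. Assume that $e\geq d-2$, or that $q$ has a linear factor of multiplicity at most $e$. Then $\mrk_a(q)\leq d$ for all but finitely many $a\in\PP^1$.
\end{theorem}

These results fall short of a complete answer to the following question.

\begin{question}
Is $M(d,e)=d$ for all $d$ and $e$?
\end{question}

The cases left open are those with $d\geq4$ and $e\geq2$, other than $(4,2)$. We also do not prove \cite[Conjecture 2]{BDOV}, which would exclude polynomial curves through the specific point above. The proof of Theorem~\ref{thm:cubes} avoids that conjecture. It starts from a curve that passes through the point modulo a prime but misses it in characteristic zero, and deforms that curve after attaching lines at some roots of $F$.

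Several ingredients are borrowed. The proof of Theorem~\ref{thm:plusone} combines a regular point with a scaling, as in \cite[Lemma 2]{BS}. Attaching lines to a curve is modelled on the smoothing of combs in \cite{KMM}. Producing polynomial curves on the Fermat cubic from a Pell equation is Lehmer's method \cite{Lehmer}.

\subsection*{Structure of the paper}
Section~\ref{sec:tools} contains the proof of Theorem~\ref{thm:plusone} and a lifting lemma. Theorem~\ref{thm:general} is proved in Section~\ref{sec:general}. In Section~\ref{sec:criterion} we give a $p$-adic criterion for being an average of three monic cubes. In Section~\ref{sec:curves} we construct the curves it requires and prove Theorem~\ref{thm:cubes}.

\section{Deformation tools}\label{sec:tools}

\begin{proof}[Proof of Theorem~\ref{thm:plusone}]
The lower bound is the parameter count above. Consider the map $\varphi(f_0,\dots,f_d)=\sum_jf_j^d$ from tuples of monic forms of degree $e$ to the affine space of forms whose coefficient at $x^{de}$ is $d+1$. Let $\zeta$ be a primitive $(d+1)$-th root of unity and take $f_j=x^e+\zeta^jy^e$. Then $\sum_jf_j^d=(d+1)x^{de}$.

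The $f_j^{d-1}$ span all forms of degree $d-1$ in $x^e$ and $y^e$. So the image $\sum_jf_j^{d-1}y\,\KK[x,y]_{(e-1)}$ of the differential contains every monomial of degree $de$ divisible by $y$. Hence $\varphi$ is smooth at this point, and its image contains an open neighbourhood of $(d+1)x^{de}$. For any $q$ in the target, this neighbourhood contains $q(x,ty)$ for some $t\neq0$. Substituting $y/t$ for $y$ shows that $q$ is in the image.
\end{proof}

The other two theorems rest on a standard form of Hensel's lemma.

\begin{lemma}\label{lm:lift}
Let $\cO$ be a complete discrete valuation ring with residue field $k$, and let $E_1,\dots,E_N\in\cO[[T_1,\dots,T_N]]$. Suppose that $0$ is the unique common zero of their reductions in $(t\ol k[[t]])^N$. Then the $E_i$ have a common zero, with coordinates of positive valuation, in a finite extension of the fraction field of $\cO$.
\end{lemma}
\begin{proof}
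The ring $\ol k[[T]]/(E)$ has dimension zero, since otherwise it would have a one-dimensional quotient domain, whose normalisation is $\ol k[[t]]$. So the $E_i$ and a uniformiser form a system of parameters of the regular local ring $\cO[[T]]$, and hence a regular sequence. Thus $\cO[[T]]/(E)$ is a non-zero local ring, finite and flat over $\cO$. Its quotient by a minimal prime gives the required zero.
\end{proof}

\section{Monic decompositions at a general point}\label{sec:general}

Theorem~\ref{thm:general} is trivial for $d=1$, so assume $d\geq2$. Write $G(z)=z_1^d+\dots+z_d^d$ and $\one=(1,\dots,1)$. We call $c\in\KK^d$ {\em non-degenerate} if $G(c)=0$ and no non-empty proper subsum of $\sum_ic_i^d$ vanishes.

\subsection{Lines with two points of contact}

\begin{lemma}\label{lm:lines}
Let $c$ be non-degenerate and $1\leq m\leq d-1$. The set of $w\in\KK^d$ with $G(c+ws)=d\,s^{d-m}$ in $\KK[s]$ is finite and non-empty.
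\end{lemma}
\begin{proof}
Write $w_i=c_i(u_i+\alpha)$ with $u_d=0$. The equation becomes
$$
\sum_ic_i^d(x+u_i)^d=d(x-\alpha)^m.
$$
Let $\psi_l(u)=\binom dl\sum_ic_i^du_i^l$ be the coefficient of $x^{d-l}$ on the left, so that $\psi_0=0$. If $\psi_1,\dots,\psi_{d-1}$ vanish at $u$, then the Vandermonde determinant shows that the $c_i^d$ add up to zero over each level set of $i\mapsto u_i$. This forces $u=0$.

Hence $(\psi_1,\dots,\psi_d)\colon\KK^{d-1}\to\KK^d$ is a finite morphism. Its image is a hypersurface $R(y_1,\dots,y_d)=0$ that misses $(0,\dots,0,1)$. Here $R$ is homogeneous for the weights $1,\dots,d$, and so it contains a monomial $y_d^N$ with $N>0$.

The coefficient of $x^{d-l}$ in $d(x-\alpha)^m$ is zero or has degree $m-d+l$ in $\alpha$. This is less than $ml/d$ for $l<d$, and equals $m$ for $l=d$. So substituting these coefficients in $R$ gives a polynomial of degree exactly $mN$ in $\alpha$. Each of its roots gives a finite non-empty set of solutions $u$.
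\end{proof}

\begin{lemma}\label{lm:schur}
For $m\in\{1,d-1\}$ there is a non-degenerate $c$ with distinct coordinates such that $G(c+(\one-c)s)=d\,s^{d-m}$.
\end{lemma}
\begin{proof}
Take the vector $c$ of Example~\ref{ex:exp} for $m=1$, and replace it by $\one-c$ for $m=d-1$. The identity is that of the example. By Schur's theorem (see \cite{Coleman}), the Galois group of $\sum_{j\leq d}t^j/j!$ over $\QQ$ is the alternating group if $4\mid d$, and the symmetric group otherwise. It is therefore $2$-transitive, and $\QQ^d/\QQ\one$ is an irreducible representation of it.

The rational linear relations among the $c_i^d$ form a subrepresentation of $\QQ^d$ containing $\one$. It is proper because $c_i\neq0$. So it equals $\QQ\one$, and no non-empty proper subsum vanishes.
\end{proof}

\subsection{Gluing the lines}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume that $q$ is not a $d$-th power, and that $F=q(x,1)=\prod_{j\geq0}(x-a_j)^{M_j}$ has degree $de$, with the $a_j$ distinct. We first choose the root $a_0$ so that
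$$
M_0=km+db,\qquad m\in\{1,d-1\},\quad k\geq1,\quad b\geq0,\quad k+b\leq e.
$$
If some root has multiplicity $M_0\leq e$, take $(m,k,b)=(1,M_0,0)$. If $e\geq d-2$, take a root with $M_0=dl+r$ and $0<r<d$, so that $l<e$. When $l+r\leq e$, use $(1,r,l)$. Otherwise $l+r\geq d-1$, and we use $(d-1,d-r,l+r+1-d)$.

Since $\sum_{j\geq1}M_j/d\geq e-k-b$, there are integers $0\leq b_j\leq\lceil M_j/d\rceil$ such that
$$
g=(x-a_0)^{k+b}\prod_{j\geq1}(x-a_j)^{b_j}
$$
has degree $e$. The function $F/g^d$ is regular at infinity and has a pole of order $\pi_0=k(d-m)$ at $a_0$. Its other poles, say $a_1,\dots,a_J$, have orders $\pi_j\leq d-1$.

Let $\eta$ be a variable, let $L=\prod_j\pi_j$, and put $s_j=\alpha_j\eta^{L/\pi_j}/(x-a_j)$ with $\alpha_j\in\KK\setminus\{0\}$. We expand functions at $a_j$ as Laurent series in $s_j^{-1}$. Then $\eta^LF/g^d$ has coefficients in $\KK[\eta]$, and we choose $\alpha_j$ so that it is congruent to $d\,s_j^{\pi_j}$ modulo $\eta$. For $i\neq j$, the expansion of $s_i$ lies in $\eta\KK[\eta][[s_j^{-1}]]$. Consider
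$$
\Phi=\Gamma(s_0)+w_1s_1+\dots+w_Js_J,
$$
where $\Gamma$ is an unknown $d$-tuple of polynomials of degree at most $k$ and the $w_j$ are unknown vectors. We impose the following conditions.
\begin{itemize}
\item In $G(\Phi)-\eta^LF/g^d$, the coefficients of $s_0^0,\dots,s_0^{dk}$ at $a_0$ vanish, and so do those of $s_j,\dots,s_j^d$ at $a_j$ for $1\leq j\leq J$.
\item The coordinates of $\Phi$ agree at $a=a_0+\alpha_0\eta^{L/\pi_0}$, the point where $s_0=1$.
\end{itemize}
These are $d(k+1+J)$ polynomial equations over $\KK[[\eta]]$ in as many unknowns. Modulo $\eta$ they read
$$
G(\Gamma(s))=d\,s^{\pi_0},\qquad\Gamma(1)\in\KK\one,\qquad G(\Gamma(0)+w_js)=d\,s^{\pi_j}.
$$

The first two are solved by $\Gamma=c+(\one-c)s^k$, with $c$ from Lemma~\ref{lm:schur}. This solution is isolated. Indeed, a tangent vector $\tau$ satisfies $\sum_i\Gamma_i^{d-1}\tau_i=0$ and $\tau(1)\in\KK\one$. Setting $s=1$ gives $\tau(1)=0$, so $\tau/(s-1)$ is a relation of degree less than $k$ among the $\Gamma_i^{d-1}$. These are linearly independent polynomials in $s^k$, so $\tau=0$. Lemma~\ref{lm:lines} now extends $\Gamma$ to an isolated solution of the whole reduced system.

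By Lemma~\ref{lm:lift}, the original system has a solution over an algebraic closure of $\KK((\eta))$. For this solution, $G(\Phi)-\eta^LF/g^d$ has no poles on $\PP^1$ and vanishes at $a_0$, so it is zero. Hence $f=\eta^{-L/d}g\Phi$ is a tuple of polynomials of degree at most $e$ with $G(f)=F$ and $f_1(a)=\dots=f_d(a)$.

The set of points $a$ admitting such a tuple is constructible and defined over $\KK$. It contains a point that is transcendental over $\KK$, so it is cofinite.
\end{proof}

\section{A $p$-adic criterion for three cubes}\label{sec:criterion}

From now on $d=3$. Let $p\geq5$ be a prime. Let $\cO$ be the ring of integers of a finite extension of $\QQ_p$, which we enlarge when needed. Bars and unqualified congruences refer to its maximal ideal.

\subsection{Handles}

\begin{definition}
Let $n\geq2$ with $p\nmid n$. A {\em handle of degree $n$ at $p$} is a triple $\gamma=cs^n+c's^{n-1}+\cdots\in\cO[s]^3$ with $G(\gamma)=1$ that satisfies the following conditions.
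\begin{itemize}
\item[(H1)] The derivative of $\ol\gamma$ has no zero in $\ol{\FF}_p$, and $\ol c,\ol{c'}$ are linearly independent.
\item[(H2)] The three coordinates of $c$ are units.
\item[(H3)] There is a point $P$ with $P_1^3=P_2^3=P_3^3=1/3$ such that $\gamma(s_0)\equiv P$ for some $s_0\in\cO$, but $\gamma(s)\neq P$ for all $s\in\ol{\QQ}_p$.
\end{itemize}
\end{definition}

In this section we translate $s$ so that $s_0=0$.

\begin{lemma}\label{lm:rigid}
Let $\gamma$ be a handle. Let $\tau\in\ol{\FF}_p[s]^3$ have degree at most $n$ and satisfy $\nabla G(\ol\gamma)\cdot\tau=\beta s^2$ for a constant $\beta$.
\begin{enumerate}
\item If $\beta=0$, then $\tau=(a+bs)\ol\gamma'$ for constants $a,b$.
\item If $\tau(0)=0$, then $\beta=0$.
\end{enumerate}
Moreover, no $\tilde\gamma\equiv\gamma$ of degree at most $n$ satisfies both $G(\tilde\gamma)=1$ and $\tilde\gamma(0)=P$, even after enlarging $\cO$.
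\end{lemma}
\begin{proof}
Both $\ol\gamma'$ and $\tau-\beta s^2\ol\gamma/3$ are orthogonal to $\nabla G(\ol\gamma)$. Hence
$$
\ol\gamma'\times(\tau-\beta s^2\ol\gamma/3)=\phi\,\nabla G(\ol\gamma),
$$
and taking the dot product with $\ol\gamma$ shows that $\phi$ is a polynomial. The gradient has degree $2n$. The left side has degree at most $2n$, with coefficient $-\beta\,\ol c\times\ol{c'}/3$ at $s^{2n}$. So $\phi$ is a constant, and it vanishes if and only if $\beta=0$. Setting $s=0$ gives (2). If $\beta=0$, then $\tau$ is a multiple of $\ol\gamma'$, which has degree $n-1$ and no zeros. This gives (1).

Suppose that $\tilde\gamma\equiv\gamma$ and $G(\tilde\gamma)=1$. Since $nc_1$ is a unit, an affine substitution congruent to the identity makes the two top coefficients of $\tilde\gamma_1$ equal to those of $\gamma_1$. If now $\tilde\gamma\neq\gamma$, divide the difference by its content and reduce. We get a non-zero $\tau$ as in (1) with $\deg\tau_1\leq n-2$, which is impossible. So $\tilde\gamma$ is a reparametrisation of $\gamma$, and it misses $P$ by (H3).
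\end{proof}

\subsection{Attaching lines to a handle}
Let $F\in\cO[x]$ be monic of degree $3e$, with all its roots in $\cO$. Let $\alpha_1,\dots,\alpha_r$ be the distinct roots of $\ol F$, with multiplicities $m_1,\dots,m_r$.

\begin{definition}
A set $S$ of distinct roots of $F$ is {\em sparse} if every disc in $\cO$ that contains $l\geq2$ elements of $S$ contains at least $3l$ roots of $F$, counted with multiplicity. If $S$ has $k_i$ elements reducing to $\alpha_i$, we put $\mu_i=m_i-3k_i$ and
$$
\var(S)=\Bigl(\sum_i\mu_i\Bigr)\Bigl(\sum_i\mu_i\alpha_i^2\Bigr)-\Bigl(\sum_i\mu_i\alpha_i\Bigr)^2\in\ol{\FF}_p.
$$
\end{definition}

\begin{proposition}\label{prop:criterion}
Suppose that there are a handle of degree $n<e$ at $p$ and a sparse set $S$ with $|S|=e-n$ and $\var(S)\neq0$. Then $3F$ is a sum of three cubes of monic polynomials of degree $e$ over $\ol{\QQ}_p$.
\end{proposition}
\begin{proof}
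Write $S=\{a_1,\dots,a_k\}$. Let $r_j$ be the difference between $a_j$ and a nearest other element of $S$, and let $r_1=1$ if $k=1$. Let $\Gamma(\xi)$ be obtained from $\xi^n\gamma(1/\xi)$ by replacing its leading coefficient by $P$. Then $\Gamma(0)=c$ and $G(\ol\Gamma)=\xi^{3n}$. Let $W$ be the plane of vectors with first coordinate zero.

The unknowns are scalars $\eta,y_1,\dots,y_k$, vectors $w_1,\dots,w_k\in W$, and a triple $\Delta$ of polynomials of degree less than $n$ with $\Delta(0)\in W$. Let $\cA$ be the power series ring over $\cO$ in these $3k+3n$ unknowns, and let $\mathfrak M$ be its maximal ideal. Put
$$
x_j=a_j+r_jy_j,\qquad s_j=\frac{r_j}{x-x_j},\qquad g=\prod_j(x-x_j).
$$
We look for a solution with $\eta\neq0$ of
\begin{equation}\label{eq:main}
G(\Phi)=\eta^{3n}F/g^3,\qquad\text{where }\Phi=(\Gamma+\Delta)(\eta x)+\sum_jw_js_j.
\end{equation}
This suffices: $f=\eta^{-n}g\Phi$ is then a polynomial triple with leading term $Px^e$ and $G(f)=F$, so the $f_i/P_i$ are as required.

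\medskip\noindent{\em The equations at $x_j$.}
For $i\neq j$, the difference $x_j-x_i$ is $a_j-a_i$ times a unit of $\cA$, and $a_j-a_i$ divides both $r_i$ and $r_j$. So $s_i\in\cA[[s_j^{-1}]]$. Consequently $\Phi-w_js_j$ lies in $\cA[[s_j^{-1}]]^3$ and is congruent to $c$ modulo $\mathfrak M$.

Let $I_j\subseteq\cA$ be generated by the coordinates of $w_j$, and let $\Psi_{jl}\in I_j^l$ be the coefficient of $s_j^l$ in $G(\Phi)$, for $l=1,2,3$. We have
$$
\Psi_{j1}\equiv3\sum_ic_i^2w_{ji}\bmod\mathfrak MI_j,\qquad
\Psi_{j2}\equiv3\sum_ic_iw_{ji}^2\bmod\mathfrak MI_j^2.
$$
The kernel of this linear form on $W$ is spanned by $(0,c_3^2,-c_2^2)$. There the quadratic form takes the value $-3c_1^3c_2c_3$, a unit by (H2). So Nakayama's lemma gives
\begin{equation}\label{eq:nak}
I_j^2=\Psi_{j1}I_j+\Psi_{j2}\cA.
\end{equation}
In particular $\Psi_{j3}=B_{j1}\Psi_{j1}+B_{j2}\Psi_{j2}$ with $B_{j1},B_{j2}\in I_j$.

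Write $F(a_j+r_jy)=\phi_jF_j(y)$ with $F_j\in\cO[y]$ and $\ol{F_j}\neq0$. Put $\delta_j=\phi_jr_j^{-3}\prod_{i\neq j}(a_j-a_i)^{-3}$. If the closed disc of radius $t$ about $a_j$ contains $m(t)$ roots of $F$ and $k(t)$ elements of $S$, then
$$
-\log|\delta_j|=\int_{|r_j|}^1\bigl(m(t)-3k(t)\bigr)\frac{dt}t.
$$
This is non-negative because $S$ is sparse, so $\delta_j\in\cO$. We now have $F/g^3=\delta_j\sum_{l\leq3}\rho_{jl}s_j^l$, where $\rho_{jl}\in\cA$ and $\rho_{j3}$ is a unit times $F_j(y_j)$. We impose
\begin{equation}\label{eq:teeth}
\Psi_{j1}=\eta^{3n}\delta_j\rho_{j1},\qquad
\Psi_{j2}=\eta^{3n}\delta_j\rho_{j2},\qquad
\rho_{j3}=B_{j1}\rho_{j1}+B_{j2}\rho_{j2}.
\end{equation}
These imply $\Psi_{j3}=\eta^{3n}\delta_j\rho_{j3}$. So they make the principal parts of the two sides of \eqref{eq:main} agree at $x_j$.

\medskip\noindent{\em The equations at infinity.}
Put $\xi=\eta x$ and expand in $\cA((\xi^{-1}))$. We have $s_j=\eta r_j/(\xi-\eta x_j)$ and
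$$
\eta^{3n}F/g^3=\xi^{3n}+A_1\eta\xi^{3n-1}+A_2\eta^2\xi^{3n-2}+\cdots,\qquad A_i\in\cA.
$$
We require the coefficients of $\xi^0,\dots,\xi^{3n-1}$ on the two sides of \eqref{eq:main} to agree. Those of $\xi^{3n}$ already agree, since $G(P)=1$. Together with \eqref{eq:teeth}, we have $3k+3n$ equations, all lying in $\mathfrak M$.

\medskip\noindent{\em The origin is an isolated solution of the reduced system.}
Take a solution with coordinates in $t\ol{\FF}_p[[t]]$. By \eqref{eq:nak} and \eqref{eq:teeth}, the squares of the coordinates of $w_j$ are divisible by $\eta^{3n}$. As $n\geq2$, this gives $w_j\equiv0\bmod\eta^3$. Therefore
$$
G(\ol\Gamma+\Delta)\equiv\xi^{3n}+A_1\eta\xi^{3n-1}+A_2\eta^2\xi^{3n-2}\mod\eta^3.
$$
Define $\Delta^*$ by
$$
(\ol\Gamma+\Delta^*)(\xi)=u^{-n}(\ol\Gamma+\Delta)\Bigl(u\xi-\frac{A_1\eta}{3n}\Bigr),
$$
where $u\equiv1\bmod t$ is chosen so that $\Delta^*(0)\in W$. Then $\Delta^*$ has degree less than $n$ and is divisible by $t$. Moreover,
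\begin{equation}\label{eq:obstruction}
G(\ol\Gamma+\Delta^*)-\xi^{3n}\equiv A\eta^2\xi^{3n-2}\mod\eta^3,
\qquad A=u^{-2}\Bigl(A_2-\frac{3n-1}{6n}A_1^2\Bigr).
\end{equation}
Newton's identities give $A\equiv-\var(S)/(6n)\bmod t$, so $A$ is a unit.

Apply Lemma~\ref{lm:rigid} with $s=1/\xi$. It shows that the map $\tau\mapsto\nabla G(\ol\Gamma)\cdot\tau$, on triples of degree less than $n$ with $\tau(0)\in W$, is injective and does not have $\xi^{3n-2}$ in its image. Comparing the terms of lowest order in $t$ in \eqref{eq:obstruction} therefore gives $\Delta^*=0$ and $\eta=0$. It follows that $u=1$, $\Delta=0$ and $w_j=0$. Finally \eqref{eq:teeth} gives $\ol{F_j}(y_j)=0$, and so $y_j=0$.

\medskip
By Lemma~\ref{lm:lift}, the system has a solution in the maximal ideal of an enlargement of $\cO$. If $\eta=0$, then the equations at infinity say that $G(\Gamma+\Delta)=\xi^{3n}$, contrary to the last statement of Lemma~\ref{lm:rigid}. So $\eta\neq0$. The difference of the two sides of \eqref{eq:main} is then a rational function of $x$ without poles that vanishes at infinity. Hence it is zero.
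\end{proof}

\subsection{Choosing the roots}

\begin{lemma}\label{lm:sparse}
Assume that $r\geq2$ and that all roots of $F$ have multiplicity at most $2$. There is a sparse set $S$ with $|S|=e-n$ and $\var(S)\neq0$
\begin{enumerate}
\item whenever $n<e<5n/2$ and $p\nmid n^2-1$; and
\item for at least one $n\in\{14,16\}$, if $p=5$ and $e\in\{20,21,22\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that a disc containing $m\geq1$ roots contains a sparse set of size $\lceil m/5\rceil$. This is clear if these roots coincide. Otherwise, split the smallest disc containing them into its maximal proper subdiscs and apply induction to each. From the union of the resulting sets keep $\lceil m/5\rceil$ elements. This set is sparse, because $3\lceil m/5\rceil\leq m$ for $m\geq6$.

Put $K_i=\lceil m_i/5\rceil$, $K=\sum_iK_i$ and $k=e-n$. By the above, any integers $0\leq k_i\leq K_i$ with sum $k$ come from a sparse set. Note that $K\geq3e/5>k$ and $\sum_i\mu_i=3n$.

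Suppose that $r\geq3$. If $k\geq2$, choose such integers with sum $k+1$ and $k_1,k_2,k_3\geq1$. Lower $k_i$ by one, for some $i\in\{1,2,3\}$. The resulting $\var(S)$ is the value at $\alpha_i$ of a fixed quadratic polynomial with leading coefficient $9(n-1)$. So it is non-zero for some $i$. If $k=1$, taking $k_i=1$ leads to a quadratic polynomial with leading coefficient $-9(n+1)$, with the same conclusion. This proves (1), and (2) with $n=14$, when $r\geq3$.

Suppose that $r=2$ and $m_2\leq m_1$. Then $\var(S)=\mu_2(3n-\mu_2)(\alpha_1-\alpha_2)^2$. The possible $k_2$ are $1+\min(k,K_1,K_2,K-k)\geq2$ consecutive integers. Two consecutive values can both fail only if $3n\equiv\pm3\bmod p$, which proves (1).

For (2), if $m_2\geq6$, then $n=14$ allows three consecutive values, and these cannot all fail. If $m_2\leq4$, then $k_2=0$ works for one of $n=14,16$. If $m_2=5$, take $k_2=1$ and $n=16$.
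\end{proof}

\section{Polynomial curves on the Fermat cubic}\label{sec:curves}

\subsection{A quartic curve}

\begin{proposition}\label{prop:quartic}
There is a handle of degree $4$ at $83$.
\end{proposition}
\begin{proof}
The polynomials
\begin{align*}
Q_1&=9s^4+18s^3+6s^2+6s+4,\\
Q_2&=9s^4-12s^2-8,\\
Q_3&=9s^4+9s^3+6s^2+12s-2
\end{align*}
satisfy $Q_1^3+Q_2^3-2Q_3^3=-432$. Take $\gamma=(Q_1,Q_2,-\sqrt[3]2\,Q_3)/\sqrt[3]{-432}$. We have
$$
Q_1-Q_2=\tfrac23\bigl((3s+1)^3+17\bigr),\qquad Q_2'(-1/3)=20/3.
$$
So $\ol\gamma'$ has no zero. The rest of (H1) and (H2) can be read off from the top coefficients.

At $s=38$ we have $(Q_1,Q_2,Q_3)\equiv(18,18,-7)$ modulo $83$, so that $Q_1^3\equiv Q_2^3\equiv-2Q_3^3\equiv-144$. Hence $\gamma(38)\equiv P$ for a point with $P_i^3=1/3$ and $P_1=P_2$. If $\gamma(s)=P$, then $(3s+1)^3=-17$ and $Q_2(s)^3=-144$. But $\QQ(\sqrt[3]{17})$ contains no cube root of $144$, since $17$ is unramified in $\QQ(\sqrt[3]{144})$. This proves (H3).
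\end{proof}

\subsection{An infinite family}

\begin{proposition}\label{prop:pell}
Let $j\in\ZZ$ and $n=|2+6j|$. If $5\nmid jn$, then there is a handle of degree $n$ at $5$.
\end{proposition}
\begin{proof}
Let $\omega$ be a primitive cube root of unity. Let $\kappa\in\ZZ_5[\omega]\subseteq\cO$ be the cube root of $2$ with $\kappa\equiv3\omega\bmod25$. Both $\kappa-1$ and $\kappa+1$ are units. Put
$$
\lambda=\kappa-1+s^{-1},\qquad D=\lambda^3-4,\qquad\ell=(2\kappa+1)\lambda+2-\kappa^2.
$$
For $u\in s\cO[s]\setminus\{0\}$ and $v\in\cO[s]$, consider the polynomial triple
$$
\gamma=\Bigl(\frac{\lambda u+v}2,\ \frac{\lambda u-v}2,\ 1-u\Bigr).
$$
It satisfies $G(\gamma)=1$ if and only if
\begin{equation}\label{eq:conic}
3\lambda v^2+Du^2+12u=12.
\end{equation}
Adjoin $Y$ with $Y^2=-3\lambda D$. Then \eqref{eq:conic} says that $\Xi=Du+6+vY$ has norm $12(\lambda^3-1)$.

\medskip\noindent{\em A first solution.}
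The classical identity $(1+t-t^2)^3+(1-t-t^2)^3=2-2t^6$ gives the curve
$$
z(t)=\omega\bigl(\kappa^{-1}(1+t-t^2),\ t^2,\ \kappa^{-1}(1-t-t^2)\bigr)
$$
with $G(z)=1$. Put $t_0=\omega(1+\kappa\omega)/(\kappa^2-1)$. Expanding shows that
\begin{align*}
1-z_3&=\omega\kappa^{-1}(t-t_0)(t+1+t_0),\\
z_1+z_2-(\kappa-1)(1-z_3)&=\omega\kappa^{-1}(t-t_0)(2-\kappa).
\end{align*}
The element $2-\kappa=\kappa(\kappa^2-1)$ is a unit. In the parameter $s=(t+1+t_0)/(2-\kappa)$, the curve $z$ is therefore given by a solution $(u_0,v_0)$ of \eqref{eq:conic} with $u_0\in s\cO[s]$.

\medskip\noindent{\em The Pell equation.}
Put $b=(\kappa-1)\ell s^3/2\in s^2\cO[s]$ and $a=b\ell(\lambda-\kappa^2)-1\in\cO[s]$. The identity
$$
\ell^2(\lambda-\kappa^2)+3\lambda(\lambda^2+\kappa^2\lambda+2\kappa)=\frac{4(\lambda-\kappa+1)^3}{\kappa-1}
$$
gives $a^2-b^2Y^2=1$. Multiplying $\Xi$ by $(a\pm bY)^2$ replaces $(u,v)$ by
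\begin{equation}\label{eq:step}
\bigl(Cu-36\lambda b^2\mp6\lambda abv,\ \ Cv\pm2ab(Du+6)\bigr),\qquad C=1-6\lambda Db^2.
\end{equation}
This pair again lies in $s\cO[s]\times\cO[s]$.

At $s=\infty$, the functions $\lambda$, $D$, $\ell$ and $\lambda^3-1$ take the unit values $\kappa-1$, $-9/(\kappa+1)$, $3/(\kappa+1)$ and $-3\kappa(\kappa-1)$. So we may regard $Y$ as a unit of $\cO[[s^{-1}]]$. Say that an element has {\em order} $N$ if it is $s^N$ times such a unit. Since $b$ has order $3$ and $u_0$ has order $2$, the norm equations show that $a+bY$ has order $\pm3$ and that $\Xi_0=Du_0+6+v_0Y$ has order $\pm2$.

Choose the sign of $Y$ so that $\Xi_0$ has order $2$, and let $\varepsilon\in\{a\pm bY\}$ have order $3$. Let $(u,v)$ be the solution with $\Xi=\Xi_0\varepsilon^{2j}$. Then $\Xi$ and its conjugate have orders $\pm n$, so $u$ and $v$ have order $n$. We show that the corresponding $\gamma$ is a handle.

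\medskip\noindent{\em Conditions {\rm(H1)} and {\rm(H2)}.}
The coordinate $c_3$ is a unit, and
$$
-\frac{\gamma_1+\gamma_2}{\gamma_3}=\frac{\lambda u}{u-1}=\kappa-1+s^{-1}+O(s^{-2}).
$$
The term $s^{-1}$ shows that $\ol c$ and $\ol{c'}$ are independent. If $c_1c_2\equiv0$, then $G(c)=0$ would give $(\kappa-1)^3\equiv1$, which is false.

Suppose that $\ol\gamma'$ vanishes at $\sigma\in\ol{\FF}_p$, and work over the residue field. Write $u=s\tilde u$. The derivatives of $s\tilde u$, of $((\kappa-1)s+1)\tilde u$ and of $v$ vanish at $\sigma$. So $\tilde u$ has a double zero there. Multiplying \eqref{eq:conic} by $s$, we find that
$$
3\bigl((\kappa-1)s+1\bigr)v(\sigma)^2-12s
$$
has a double zero at $\sigma$. This is impossible, as it is a non-zero polynomial of degree at most one.

\medskip\noindent{\em Condition {\rm(H3)}.}
Put $\iota=1+2\omega$, so that $\iota^2=-3$. Modulo $25$ we have $z(3\iota)\equiv-2(\omega^2,\omega,\omega)$ and $3(-2)^3\equiv1$. So $z(3\iota)\equiv P\bmod25$ for a point $P$ with $P_i^3=1/3$.

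The curve $\gamma$ can pass through $P$ only at the parameter $s_0$ with $\lambda(s_0)=(P_1+P_2)/(1-P_3)$. The value of $s$ at $t=3\iota$ is a unit, because $u_0\equiv\iota$ there, and $s_0$ is congruent to it modulo $25$. At $s_0$ we find
$$
\lambda\equiv2/\iota\bmod25,\qquad\iota\ell\equiv-5\bmod25,\qquad Du_0+6\equiv\iota\bmod5.
$$
So $b(s_0)$ is $5$ times a unit, and $a(s_0)\equiv-1\bmod25$. Applying \eqref{eq:step} $|j|$ times gives, at $s_0$,
$$
u\equiv u_0\bmod5,\qquad v\equiv v_0\pm2jb\iota\bmod25.
$$
Hence $\gamma(s_0)\equiv P\bmod5$. Since $5\nmid j$, we also have $\gamma(s_0)\not\equiv P\bmod25$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubes}]
The assertion is the surjectivity of a morphism defined over $\QQ$. So, for each $e$, we may prove it over $\ol{\QQ}_p$ for a prime $p$ of our choice. We use induction on $e$, the cases $e\leq4$ being established in \cite[Theorem 1.6 and its proof]{BDOV}. For $e\geq5$, choose $p$ and $n$ as follows:
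$$
\begin{array}{c|cccc}
e&5,\dots,9&10,\dots,19&20,21,22&23+30i,\dots,52+30i\quad(i\geq0)\\\hline
p&83&5&5&5\\
n&4&8&14\text{ or }16&22+30i
\end{array}
$$
Handles of these degrees exist by Proposition~\ref{prop:quartic} and by Proposition~\ref{prop:pell} with $j=1$, $2$, $-3$ and $-4-5i$.

If $F=(x-a)^3F_1$, multiply a decomposition of $F_1$ by $(x-a)^3$. Otherwise all roots of $F$ have multiplicity at most $2$. The problem is invariant under affine substitutions followed by rescaling. So we may assume that $0$ and $1$ are two roots at maximal $p$-adic distance. Then all roots are integral and $r\geq2$. Lemma~\ref{lm:sparse} provides a sparse set to which Proposition~\ref{prop:criterion} applies.
\end{proof}

\end{document}
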